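\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\oP}{o_{\mathbb P}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title{The excess length of random matchings\\ between distinct planar distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

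\begin{abstract}
We determine, up to an additive $o(1)$, the expected length of the shortest matching between two $n$-point samples from distinct planar densities, under regularity and nondegeneracy assumptions on the transport rays. This gives the formula for unsquared distance that was left open by Xu. The excess of the expected length over $nW_1$ contains no logarithm and converges to a sum of two terms. One is half of a mean effective resistance on the space of transport rays. The other is the integral, along the ends of the rays, of a universal Poisson matching constant. We also identify the limit law of the second-order term. Finally, we show that if the transport density vanishes to order $k>1$ at the ends of the rays, then the excess has exact order $n^{(k-1)/(2k)}(\log n)^{(k+1)/(2k)}$.
\end{abstract}

\section{Introduction}

Bipartite matching of random points is a basic problem of geometric probability. Given independent sources $X_1,\dots,X_n$ with density $f$ and targets $Y_1,\dots,Y_n$ with density $g$ in the plane, one studies
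\[
M_n=\min_{\pi}\sum_{i=1}^n|X_i-Y_{\pi(i)}|,
\]
where $\pi$ ranges over all permutations. If both samples are uniform on a square, then $\E M_n\asymp\sqrt{n\log n}$ by the theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. If $f\neq g$, then $M_n/n$ converges to the Wasserstein distance $W_1=W_1(f,g)>0$, and attention shifts to the \emph{excess length} $\E M_n-nW_1$. This quantity is $n$ times the bias of the empirical earth mover's distance. It also arises in pickup and delivery problems \cite{TPF}.

For squared distance, the corresponding problem was recently solved by Xu \cite{Xu}. Assuming that the population transport map is a smooth diffeomorphism, Xu showed that the excess cost equals $a\log n+b+o(1)$, where $b$ combines spectral data with a universal constant. For unsquared distance, the same paper gives one pair of smooth positive densities whose excess is $O(\log n)$. It leaves open the analogue of the formula, and the question of how $f$ and $g$ determine the leading order. To our knowledge, even the order of the excess length was unknown for that pair.

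In this paper, we provide such a formula. The population transport moves mass along segments, called transport rays, with an intensity $\sigma$ called the transport density \cite{EG,CFM}. Let $\Gamma$ be the set of ends of the rays. Suppose that the rays form finitely many regular families and that $\sigma$ vanishes linearly at $\Gamma$. We prove that
\[
\E M_n=nW_1+\frac12\,\E\,\cR(X_1,Y_1)+\int_\Gamma\beta+o(1).
\]
Here $\cR$ is the effective resistance in an electrical network whose nodes are the rays. This term is the cost of moving sampling errors from one ray to another. The function $\beta$ depends only on the ratio of the two densities, the angle between the rays and $\Gamma$, and whether $\Gamma$ has rays on one side or on both. It is the cost of a layer of width $n^{-1/2}$, in which a target may have no source upstream of it.

The rate at which $\sigma$ vanishes governs the leading order. If $\sigma\asymp\mathrm{dist}(\cdot,\Gamma)^k$ with $k>1$, we show that the excess has order $n^{(k-1)/(2k)}(\log n)^{(k+1)/(2k)}$. Every polynomial exponent in $(0,1/2)$ therefore occurs.

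Our results have two limitations, both of which have counterparts in \cite{Xu}. First, regularity of the population transport is an assumption, and we do not derive it from smoothness of $f$ and $g$. It holds on a nonempty open set of smooth pairs, and it allows interior ridges of the potential. Second, $\beta$ is defined by a limit and is not evaluated in closed form. It vanishes in some natural cases, where the formula becomes explicit.

Several lines of research are related to ours. Entropy methods for distinct measures \cite{MNW,HSM} bound $\E|M_n-nW_1|$, and so cannot detect terms below $\sqrt n$; see \cite{survey} for a survey. The linearization of \cite{CLPS,AST} and the exact asymptotics of \cite{AGGT} concern two samples from one law. Our resistance term extends the functional $\int F(1-F)/F'$, which governs quadratic matching on the line \cite{dBGU,BL}. Its ridge contribution resembles the Hessian of semi-discrete transport \cite{KMT}. To define $\beta$, we use penalized partial matchings as in \cite{MSM}, together with superadditivity, a standard tool for matchings \cite{BB}.

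The upper bound is proved on the dual side. An admissible perturbation of the population potential is monotone along the rays, and its transverse derivative is controlled by the square root of its derivative along them. It is therefore nearly constant on long thin cells. We remove a neighborhood of $\Gamma$, divide the rest into dyadic shells, and partition each shell at its own resolution. This is an anisotropic version of the truncation and telescoping technique of \cite{FG,Lei,HJW}. The lower bound uses an explicit second-order perturbation of the potential.

Section~\ref{sec:rays} describes the geometry and defines the resistance, and Section~\ref{sec:layer} treats the boundary layer. Section~\ref{sec:upper} contains the upper bound. Section~\ref{sec:lower} contains the lower bound, the main result (Theorem~\ref{thm:main}), and examples. Section~\ref{sec:further} discusses limit laws and degenerate transport densities.

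\section{Transport rays and effective resistance}\label{sec:rays}

Let $\Omega\subset\mathbb R^2$ be compact and convex with nonempty interior, and let $f,g$ be bounded probability densities on $\Omega$. Fix a $1$-Lipschitz function $u$ with $\int u(f-g)=W_1$. The reduced cost
\[
\rho(x,y)=|x-y|-u(x)+u(y)
\]
is nonnegative, satisfies the triangle inequality, and is additive along segments. A \emph{ray} is a segment $[x,y]$ with $\rho(x,y)=0$. Throughout, $h=n^{-1/2}$. Positive constants $c,C$ may depend on $f$, $g$ and the geometry, but not on $n$.

\subsection{Ribbons of rays}

\begin{defin}
A \emph{ribbon} is a map $T(s,t)=(1-s)A_0(t)+sA_1(t)$ from $[0,1]^2$ to $\Omega$ that is injective on $[0,1]\times(0,1)$. The curves $A_0,A_1$ are required to be Lipschitz on $[0,1]$ and $C^2$ on $(0,1)$, with $\rho(A_0(t),A_1(t))=0$. We write
\begin{gather*}
\ell=|A_1-A_0|,\quad e=\frac{A_1-A_0}{\ell},\quad J=|\det DT|,\quad \hat s=s\wedge(1-s),\quad\tau=t\wedge(1-t),\\
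q(s,t)=\int_0^s(f-g)(T(s',t))\,J(s',t)\,ds',\qquad\sigma=q\ell/J.
\end{gather*}
\end{defin}

\begin{condition}\label{cond}
There are finitely many ribbons $T_j$ and a constant $\kappa\ge0$ with the following properties.
\begin{enumerate}[(i)]
\item The sets $U_j=T_j((0,1)^2)$ are disjoint and cover $\Omega$ up to a null set. On each ribbon, $J\ge c\tau^\kappa$, $q(1,t)=0$, and $q>0$ on $(0,1)^2$.
\item The union $\Gamma$ of all the curves $A_0,A_1$ consists of finitely many compact $C^1$ arcs that meet only at their endpoints. The set $S$ of these endpoints contains all points $A_0(t),A_1(t)$ with $t\in\{0,1\}$. Each open arc either lies in $\partial\Omega$ and is traced by exactly one curve, or lies in the interior of $\Omega$ and is traced by exactly two. In the second case it is called a \emph{ridge}, and the two curves are both of type $A_0$ or both of type $A_1$. The functions $f,g$ are continuous, relative to $\Omega$, at each point of $\Gamma\setminus S$.
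\item At each endpoint of a ridge, the two limiting rays have positive length. They either have different directions or share a point of $O:=\operatorname{int}\Omega\setminus\Gamma$.
\end{enumerate}
\end{condition}

We use $(s,t)$ as coordinates on $U_j$, and integrals in these coordinates include a sum over $j$. On $U_j$ we have $\nabla u=-e$ and $J\le C\ell\le C$. The function $\sigma$ is the transport density, since $\operatorname{div}(\sigma e)=f-g$. Put
\[
d(x)=\operatorname{dist}(x,\Gamma),\qquad r(t)=\int_{1/3}^{2/3}\frac{J}{\ell^2\sigma}\,ds,\qquad\bar r(t)=1+\Big|\int_{1/2}^tr\Big|.
\]
Except in Section~\ref{sec:degenerate}, we impose Condition~\ref{cond} and the following assumptions.
\begin{enumerate}[label=(A\arabic*)]
\item On each ribbon, $q\ge c\hat s\tau^\kappa$ and $d\ge c\hat sJ$.
\item We have $1/\sigma\le C/d+\omega$ for some nonnegative $\omega\in L^{p_0}(\Omega)$ with $p_0>1$.
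\item We have $\int_\Omega\bar r<\infty$.
\end{enumerate}
All three hold if $J\ge c$ and $q\wedge d\ge c\hat s$. The more general form lets a ribbon degenerate at its two extreme rays.

An arc is \emph{initial} if it is traced by curves $A_0$, and \emph{terminal} otherwise. By (A1), $f>g$ on initial arcs and $f<g$ on terminal arcs. Exchanging the two samples and changing the signs of all potentials exchanges the two kinds of arcs. We therefore give local arguments only for initial arcs.

For $p\in\Gamma\setminus S$, let $\alpha(p)\in(0,\pi/2]$ be the angle between $\Gamma$ and a ray ending at $p$. On a ridge the two rays are mirror images, because their tangential components both equal minus the derivative of $u$ along $\Gamma$. Thus $\alpha$ is well defined.

Let $\Gamma^\eta$ be obtained by deleting a piece of length $\eta$ from both ends of every arc. Here $\eta\le\eta_0$, where $\eta_0$ is a third of the length of the shortest arc. Choose $\tau_\eta\in(0,\eta\wedge\frac14)$ so that $\tau\ge\tau_\eta$ on all rays with an end in $\Gamma^{\eta/2}$. Put $I_\eta=[\tau_\eta,1-\tau_\eta]$ and $U^\eta=\{t\in I_\eta\}\subset\Omega$.

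In suitable orthonormal coordinates centered at an initial point $p\in\Gamma^{\eta/2}$, we have, uniformly in $p$,
\begin{equation}\label{eq:wedge}
u(x)=u(p)+u_\alpha(x)+o(|x|),\qquad u_\alpha(x):=-|x_1|\sin\alpha-x_2\cos\alpha.
\end{equation}
Hence $\rho(x,p)\ge(1-\cos\alpha-o(1))|x-p|$ near $p$. Additivity along segments then gives
\begin{equation}\label{eq:coercive}
\rho(x,p)\ge c_\eta|x-p|\qquad\text{for all }x\in\Omega.
\end{equation}

\subsection{The dual problem}

Fix closed discs $D_j\subset U_j$. Let $\cA$ be the set of functions $\psi$ such that $u+\psi$ is $1$-Lipschitz and $\int_{D_1}\psi=0$. Since $|\nabla\psi-e|\le1$, each $\psi\in\cA$ satisfies, almost everywhere,
\begin{equation}\label{eq:grad}
|\nabla\psi|\le2,\qquad|\nabla\psi|^2\le2e\cdot\nabla\psi=2\partial_s\psi/\ell.
\end{equation}
In particular, $\psi$ is nondecreasing along each ray. Integration by parts in $s$ gives
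\begin{equation}\label{eq:loss}
L(\psi):=n\int\psi(g-f)=n\iint q\,\partial_s\psi\,ds\,dt\ge\frac n2\int\sigma|\nabla\psi|^2.
\end{equation}
Let $\Lambda=\sum_i(\delta_{X_i}-\delta_{Y_i})$ and $\xi=\Lambda-\E\Lambda$. By Kantorovich--Rubinstein duality,
\begin{equation}\label{eq:dual}
R_n:=M_n-\Lambda(u)=\max_{\psi\in\cA}\{\xi(\psi)-L(\psi)\}\ge0.
\end{equation}
The excess length equals $\E R_n$.

We also need a Poincar\'e inequality. Write $j\sim j'$ if the two ribbons share a ridge. For $\varphi\in W^{1,1}_{\rm loc}(O)$ with $\int_{D_1}\varphi=0$ and any numbers $c_j$,
\begin{equation}\label{eq:chain}
\max_j|c_j|\le C\Big(\|\nabla\varphi\|_{L^2(\sigma)}+\sum_j\|\varphi-c_j\|_{L^1(D_j)}+\sum_{j\sim j'}|c_j-c_{j'}|\Big).
\end{equation}
Indeed, $1/\sigma\in L^1_{\rm loc}(O)$ by (A2), so the first term controls $\nabla\varphi$ in $L^1_{\rm loc}(O)$. The usual Poincar\'e inequality then bounds $|c_j-c_{j'}|$ whenever $U_j$ and $U_{j'}$ lie in one component of $O$. Since $\operatorname{int}\Omega\setminus S$ is connected, ridges link all the components. The normalization bounds $|c_1|$.

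For $\psi\in\cA$, define on each ribbon
\[
\bar\psi(t)=3\int_{1/3}^{2/3}\psi(s,t)\,ds,\qquad\Delta(t)=\psi(1,t)-\psi(0,t).
\]
By monotonicity, $|\psi-\bar\psi|\le\Delta$.

\begin{lemma}\label{lm:ray}
For all $\psi\in\cA$,
\[
\int_{I_\eta}\Delta^2\,dt+\int_{U^\eta}|\psi-\bar\psi|+\|\bar\psi\|^2_{H^1(I_\eta)}\le C_\eta h^2L(\psi).
\]
\end{lemma}

\begin{proof}
Since $0\le\partial_s\psi\le C$, we have $\Delta^2\le C\int_0^1\hat s\,\partial_s\psi\,ds$. Fubini's theorem gives the same bound for $\int_0^1|\psi-\bar\psi|\,ds$. By \eqref{eq:grad}, it also holds for $|\bar\psi'|^2$ on $I_\eta$, with a constant $C_\eta$. Integrate in $t$ and use (A1) and \eqref{eq:loss}. It remains to bound $c_j=\bar\psi_j(1/2)$. Since $\psi$ is continuous across ridges and $|\psi-\bar\psi|\le\Delta$, the bounds just proved show that the right side of \eqref{eq:chain}, with $\varphi=\psi$, is at most $Ch\sqrt{L(\psi)}$.
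\end{proof}

\subsection{Effective resistance}

Let $\cH$ consist of all $\phi\in W^{1,1}_{\rm loc}(O)$ that have the form $\phi_j(t)$ on each $U_j$ and satisfy $\int\sigma|\nabla\phi|^2<\infty$ and $\int_{D_1}\phi=0$. Let $[\phi]$ denote the jump of $\phi$ across a ridge, and put $[\phi]=0$ on the other arcs. Integrals over $\Gamma$ are taken with respect to arc length.

\begin{defin}
For $\phi\in\cH$ and $x,y\in\bigcup_jU_j$, let
\[
\cQ(\phi)=\int_\Omega\sigma|\nabla\phi|^2+\int_\Gamma\frac{|f-g|}{2\sin\alpha}[\phi]^2,\qquad
\cR(x,y)=\sup_{\phi\in\cH}\{2\phi(x)-2\phi(y)-\cQ(\phi)\}.
\]
Define $\cQ_\eta$ and $\cR_\eta$ in the same way, with $\Gamma^\eta$ in place of $\Gamma$.
\end{defin}

Since $|\nabla t|=\ell/J$, each ribbon acts as a wire with conductivity $\int_0^1\sigma\ell^2J^{-1}ds$, and ridges let current leak between wires. We write $\|\cdot\|_*$ and $\|\cdot\|_{*,\eta}$ for the norms dual to $\cQ^{1/2}$ and $\cQ_\eta^{1/2}$, so that $\cR(x,y)=\|\delta_x-\delta_y\|_*^2$.

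We call $\phi\in\cH$ \emph{tame} if each $\phi_j$ is smooth and is constant near $0$ and near $1$. A \emph{cusp} is an end of a ridge at which the two limiting rays have the same direction. The next lemma is proved in the Appendix.

\begin{lemma}\label{lm:space}
\begin{enumerate}[(i)]
\item We have $\phi^2\le C\bar r\,\cQ_\eta(\phi)$, with $C$ independent of $\eta$. The spaces $(\cH,\cQ_\eta)$ and $(\{\cQ<\infty\},\cQ)$ are separable Hilbert spaces.
\item $\cR_\eta$ decreases to $\cR$ as $\eta\to0$.
\item At a cusp, $\tau\to0$ on both sides of the ridge, and tame functions have no jump nearby. Tame functions are dense in $\{\cQ<\infty\}$.
\end{enumerate}
\end{lemma}

By (i) and (A3), the vector $\delta_{X_1}-\delta_{Y_1}$ is square integrable in each dual space. It is centered, because $q(1,t)=0$. Consequently,
\begin{equation}\label{eq:trace}
\E\|h\Lambda\|_*^2=\E\,\cR(X_1,Y_1)<\infty.
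\end{equation}

\section{Boundary layers}\label{sec:layer}

\subsection{A Poisson matching constant}

Given sources, finitely many targets, a cost function and a penalty $P$, we consider partial matchings. Each matched pair pays its cost, each unmatched target pays $P$, and unmatched sources pay nothing. The minimal total payment is called the \emph{penalized cost}.

Let $H_1=\{x_1\ge0\}$ and $H_2=\mathbb R^2$. On $H_\nu$, take independent Poisson processes of sources and targets, with intensities $1$ and $\lambda\in[0,1)$. Use the cost
\[
\rho_\alpha(x,y)=|x-y|-u_\alpha(x)+u_\alpha(y).
\]
Let $m(K,P,N)$ be the expected penalized cost of the targets in $\{|x_1|\le K,\ 0\le x_2<N\}$, with all sources available. Restricting a partial matching shows that $m$ is superadditive in $N$ and nondecreasing in $K$. It is also nondecreasing in $P$ and at most $2KPN$.

\begin{defin}
We set
\[
\beta_\nu(\lambda,\alpha)=\sup_{K,P}\lim_{N\to\infty}\frac{m(K,P,N)}N,\qquad
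\cB=\int_\Gamma\beta_\nu\Big(\frac{f\wedge g}{f\vee g},\alpha\Big),
\]
where $\nu=2$ on ridges and $\nu=1$ on the other arcs. The same integral over $\Gamma^\eta$ is denoted by $\cB_\eta$.
\end{defin}

Clearly $\beta_\nu(0,\alpha)=0$. If $\lambda>0$, then $\beta_\nu(\lambda,\alpha)>0$. Indeed, $\rho_\alpha(x,y)\ge(1-\cos\alpha)|x-y|-|y_1|$, so a sufficiently isolated target with $|y_1|\le1$ pays at least $1\wedge P$. The finiteness of $\cB$ will be part of Theorem~\ref{thm:lower}.

\subsection{The layer of the samples}

For $x\in U_j$, let $p(x)$ be the nearer end of its ray, and let $d_0(x)=|x-p(x)|\sin\alpha(p(x))$. For fixed $\eta$, define the layer
\[
\cL_K=\{x:\ p(x)\in\Gamma^\eta,\ d_0(x)\le Kh\}.
\]

A perturbation of $u$ displaces the ridges, which we account for as follows. Let $\phi=(\phi_j)$ be any family of continuous functions of $t\in[0,1]$. If $p(x)\in\Gamma^\eta$ lies on a ridge, let $\phi^*(x)$ be the value of $\phi$ on the other ray at $p(x)$, and put
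\[
\gamma_\phi=\begin{cases}-(h\phi-h\phi^*-2d_0\sin\alpha)_+&\text{if the ridge is initial},\\ \phantom{-}(h\phi^*-h\phi-2d_0\sin\alpha)_+&\text{if the ridge is terminal}.\end{cases}
\]
Put $\gamma_\phi=0$ elsewhere. Let $u_\phi=u+h\phi+\gamma_\phi$ and $\rho_\phi(x,y)=|x-y|-u_\phi(x)+u_\phi(y)$. In the coordinates of \eqref{eq:wedge}, for $|x|=O(h)$ and $p(x)\in\Gamma^\eta$,
\begin{equation}\label{eq:shift}
u_\phi(x)=\text{const}+u_\alpha(x_1-hz,x_2)+o(h).
\end{equation}
Here $z=(\phi_+-\phi_-)/(2\sin\alpha)$ on a ridge with one-sided values $\phi_\pm$, and $z=0$ otherwise. Integration in the normal direction gives
\begin{equation}\label{eq:gamma}
\Lambda(\gamma_\phi)=-\frac12\int_{\Gamma^\eta}\frac{|f-g|}{2\sin\alpha}[\phi]^2+\oP(1),
\end{equation}
since the variance of the left side is $O(nh^3)=O(h)$.

Consider the penalized cost of the targets in the initial part of $\cL_K$, with all sources available, cost $\rho_\phi$, and penalty $Ph$. Add to it the symmetric quantity for the sources in the terminal part. We denote the sum by $\cC_n(\phi,K,P)$.

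\begin{lemma}\label{lm:layer}
The pairs used by $\cC_n(\phi,K,P)$ have length at most $C_\eta(K+P+\|\phi\|_\infty)h$. Moreover, $\cC_n(\phi,K,P)$ converges in probability to a constant $b(\phi,K,P)\le\cB_\eta$, and $b(\phi,K,K)\to\cB_\eta$ as $K\to\infty$.
\end{lemma}

\begin{proof}
A pair that is used has $\rho_\phi(x,y)\le Ph$. Since $\rho(x,p(y))\le\rho(x,y)+2|y-p(y)|$, the first claim follows from \eqref{eq:coercive}.

Adding or removing one point changes $\cC_n$ by $O(h)$, and has no effect unless the point lies within $O(h)$ of $\Gamma$. The Efron--Stein inequality gives $\operatorname{Var}\cC_n=O(h)$. It thus suffices to study the mean.

Cut $\Gamma^\eta$ into arcs of length $Nh$, discarding a piece of length $o(1)$ at each end. Solve the problem separately for the targets $y$ with $p(y)$ in each arc. The separate problems use disjoint sets of sources once the targets within $O(h)$ of the cuts are deleted. Hence the sum of their mean costs differs from $\E\cC_n$ by $O(1/N)+o(1)$.

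Fix an initial point $p$, and dilate by $1/h$ about the arc containing it. The samples converge locally to independent Poisson processes on $H_\nu$ with intensities $f(p)$ and $g(p)$. By \eqref{eq:shift}, the cost converges to $\rho_\alpha$ translated by $(z,0)$. The limiting region of targets differs from $\{|x_1|\le K,\ 0\le x_2<N\}$ by a set whose area is bounded independently of $N$. The dilated penalized cost has finite range, is almost surely continuous at the limiting configuration, and is bounded by a multiple of the number of targets. Its mean therefore converges.

Now let $N\to\infty$. The mean cost per unit length converges by superadditivity. It is invariant under a dilation that normalizes the source intensity to $1$. By monotonicity in the strip and in the penalty, it is at most $\beta_\nu(g(p)/f(p),\alpha(p))$, and increases to this value as $K=P\to\infty$. Dominated and monotone convergence in $p$ finish the proof.
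\end{proof}

\section{Upper bounds for the excess length}\label{sec:upper}

For a random linear functional $\Phi$ and $\eps\in(0,1]$, we write
\[
\cE_\eps[\Phi(\psi)]=\E\sup_{\psi\in\cA}\{|\Phi(\psi)|-\eps L(\psi)\}.
\]
The supremum is nonnegative, and $\cE_{\eps+\eps'}[\Phi+\Phi']\le\cE_\eps[\Phi]+\cE_{\eps'}[\Phi']$.

\subsection{Three estimates for the sampling error}

The first estimate ignores the direction of the rays. It will be applied near the singular points.

\begin{lemma}\label{lm:crude}
For every Borel set $E\subset\Omega$ and $n\ge2$,
\[
\cE_\eps[\xi(\1_E\psi)]\le C_\eps\int_E\frac{\log(2+d/h)}{d+h}+C_\eps|E|^{1-1/p_0}\log n.
\]
\end{lemma}

\begin{proof}
Average $\psi(y)-\psi(y')$ over $y'\in D_1$, and use polar coordinates at $y$. This gives $\psi(y)=\int\mathbf k(y,x)\cdot\nabla\psi(x)\,dx$, with a fixed kernel satisfying $|\mathbf k|\le C/|x-y|$. Put $V(x)=\xi(\1_E\mathbf k(\cdot,x))$ and $N_b(v)=|v|\wedge(|v|^2/b)$. By \eqref{eq:grad} and \eqref{eq:loss},
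\begin{equation}\label{eq:flux}
|\xi(\1_E\psi)|-\eps L(\psi)\le C_\eps\int N_{n\sigma(x)}(V(x))\,dx.
\end{equation}
We have $N_b(v+v')\le4N_b(v)+4N_b(v')$. Split the kernel at $|\mathbf k|=n\sigma(x)$, using a second moment for the small part and a first moment for the large part. The mean of the integral in \eqref{eq:flux} is then at most
\[
C\int_E\int_\Omega\min\Big\{\frac n{|x-y|},\frac1{\sigma(x)|x-y|^2}\Big\}\,dx\,dy.
\]

Insert (A2). For the term $\omega$, use the first entry of the minimum when $|x-y|\le1/n$ and the second otherwise. The inequalities of H\"older and Young bound the result by $C|E|^{1-1/p_0}\log n$.

For the term $C/d$, the integrand is at most $C|x-y|^{-1}(h^2+d(x)|x-y|)^{-1}$. The disc $|x-y|\le d(y)/2$ contributes at most $Cd(y)^{-1}\log(1+d(y)^2/h^2)$. On an annulus $R\le|x-y|\le2R$ with $R\ge d(y)/2$, we have $d\le4R$. The part of this annulus where $d\le a$ has area at most $CaR$, by Condition~\ref{cond}(ii). The annulus therefore contributes at most
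\[
C\int_0^{4R}\frac{da}{h^2+aR}=\frac CR\log(1+4R^2/h^2).
\]
Summing over dyadic $R$ proves the lemma.
\end{proof}

The second estimate shows that, away from $\Gamma$, we may replace $\psi$ by a function of the ray alone. Put $m_0=44\kappa+4$ and $G_K=\{\hat s\ge Kh\tau^{-m_0}\}$.

\begin{lemma}\label{lm:tube}
For $K\ge1$ and every Borel set $G\subset G_K$,
\[
\cE_\eps[\xi(\1_G(\psi-\bar\psi))]\le C_\eps K^{-1/4}.
\]
The same holds for the centered counting measure of either sample.
\end{lemma}

\begin{proof}
We may consider one sample, one ribbon, and the half $s\le1/2$. Divide $(0,1)$ into dyadic intervals $I$ of length $\tau_0$, on which $\tau_0\le\tau\le2\tau_0$. Fix one of them, and replace $G$ by its part over $I$. There $s\ge K_Ih$, where $K_I=K(2\tau_0)^{-m_0}$, so we may assume $K_Ih\le1/2$. Let $L_I$ be the part of the double integral in \eqref{eq:loss} over $I$. By (A1) and \eqref{eq:grad},
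\begin{equation}\label{eq:LI}
|\partial_t\psi|^2\le C\tau_0^{-\kappa}\partial_s\psi,\qquad L_I\ge cn\tau_0^\kappa\int_I\int_0^{2/3}s\,\partial_s\psi,\qquad L_I\ge cn\tau_0^{2\kappa}\int_I|\bar\psi'|^2.
\end{equation}
Integrating the first inequality along a segment of the $(s,t)$ plane gives
\begin{equation}\label{eq:parabola}
\psi(s,t)\le\psi(s',t')+C\tau_0^{-\kappa}\frac{(t-t')^2}{s'-s},\qquad s<s',\quad t,t'\in I.
\end{equation}

For each dyadic $b\le1/4$ with $2b\ge K_Ih$, divide the shell $[b,2b]\times I$ into congruent cells $Q=[s_Q,s_Q+a]\times I_Q$, where
\[
a\asymp b(b/h)^{-1/4},\qquad a\le b/2,\qquad w:=|I_Q|\asymp h(b/h)^{-1/4}.
\]
This is possible because $h\le2\tau_0$. Let $N_Q=|\xi|(Q\cap G)$. Since $naw\asymp(b/h)^{1/2}\ge c$, the moment bounds for binomial variables give
\[
\|N_Q\|_{12}\le Cnaw,\qquad\|\xi(Q\cap G)\|_{12}\le C\sqrt{naw}.
\]

Let $\psi_Q$ and $\bar\psi_Q$ be the averages of $\psi(s_Q,\cdot)$ and $\bar\psi$ over $I_Q$. Put $Q^*=[s_Q-a,s_Q+2a]\times I_Q$ and $Q^{**}=[b,2/3]\times I_Q$. Averaging \eqref{eq:parabola} over the two ends of $Q^*$, we obtain on $Q$
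\[
|\psi-\psi_Q|\le\frac1w\iint_{Q^*}\partial_s\psi+C\tau_0^{-\kappa}\frac{w^2}a.
\]
We also have $|\psi_Q-\bar\psi_Q|\le w^{-1}\iint_{Q^{**}}\partial_s\psi$ and $|\bar\psi-\bar\psi_Q|\le\int_{I_Q}|\bar\psi'|$. Summation over the cells yields
\[
|\xi(\1_G(\psi-\bar\psi))|\le\iint V_1\,\partial_s\psi+\int_IV_2|\bar\psi'|+V_3,
\]
where
\[
V_1=\sum_Q\frac{N_Q\1_{Q^*}+|\xi(Q\cap G)|\1_{Q^{**}}}w,\qquad V_2=\sum_QN_Q\1_{I_Q},\qquad V_3=C\tau_0^{-\kappa}\sum_QN_Q\frac{w^2}a.
\]
Each shell has $b/a$ cells over a given $t$. Minkowski's inequality and summation over $b$ therefore give
\[
\|V_1(s,t)\|_{12}\le Cns(s/h)^{-1/4},\qquad\|V_2(t)\|_2\le Cnh^{5/4},\qquad\E V_3\le C\tau_0^{-\kappa}K_I^{-1/4}.
\]
Moreover, $V_1$ vanishes unless $K_Ih/4\le s\le2/3$. Using \eqref{eq:LI}, $\partial_s\psi\le C$, and $(v-v')_+\le v^{12}/v'^{11}$, we find
\begin{align*}
\E\sup_\psi\Big\{\iint V_1\partial_s\psi-\frac\eps2L_I\Big\}&\le C_\eps\tau_0^{-11\kappa}\int_{K_Ih/4}^1ns(s/h)^{-3}\,ds\le C_\eps\tau_0^{-11\kappa}K_I^{-1},\\
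\E\sup_\psi\Big\{\int_IV_2|\bar\psi'|-\frac\eps2L_I\Big\}&\le C_\eps\tau_0^{-2\kappa}h^{1/2}\le C_\eps\tau_0^{-2\kappa}K_I^{-1/2}.
\end{align*}
The total for $I$ is at most $C_\eps\tau_0^{-11\kappa}K_I^{-1/4}\le C_\eps\tau_0K^{-1/4}$. Since $\sum_IL_I\le L(\psi)$, we may sum over $I$.
\end{proof}

The third estimate is one-dimensional.

\begin{lemma}\label{lm:oneD}
For every Borel set $G\subset\{\tau\ge h^{1/m_0}\}$, we have $\cE_\eps[\xi(\1_G\bar\psi)]\le C_\eps(h+\int_G\bar r)$.
\end{lemma}

\begin{proof}
We may assume that $G$ lies in the half $t\le1/2$ of one ribbon. With $F(t_0)=\xi(G\cap\{t\le t_0\})$,
\[
\xi(\1_G\bar\psi)=\xi(G)\bar\psi(1/2)-\int_0^{1/2}F\bar\psi'.
\]
By Lemma~\ref{lm:ray}, the first term contributes at most $C_\eps h^2\E\xi(G)^2\le C_\eps|G|$.

Put $L_t=n\int_0^1q\,\partial_s\psi\,ds$. The component of $\partial_tT$ normal to $e$ has length $J/\ell$, so $|\partial_t\psi|\le|\nabla\psi|J/\ell+Ce\cdot\nabla\psi$. The Cauchy--Schwarz inequality and (A1) give
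\[
|\bar\psi'|\le C\sqrt{rL_t/n}+C\min\{1,\tau^{-2\kappa}L_t/n\}.
\]
Hence
\[
|F\bar\psi'|-\eps L_t\le C_\eps rF^2/n+C|F|\,\1\{|F|>c\eps n\tau^{2\kappa}\}.
\]
Since $\E F(t_0)^2\le Cn|G\cap\{t\le t_0\}|$, the mean of the first term integrates to at most $C_\eps\int_G\bar r$. Since $\E F^4\le Cn^2$, the second term has mean at most $C_\eps n^{-1}\tau^{-6\kappa}$. This is at most $C_\eps h$ when $\tau\ge h^{1/m_0}$, and $F$ vanishes otherwise.
\end{proof}

\subsection{Truncation and decomposition}

We now combine the three estimates. Only a function of the ray and a contribution from the layer survive.

\begin{proposition}\label{prop:reduce}
For every $\eps$ there is $\eta_\eps>0$ such that, if $\eta<\eta_\eps$ and $K$ is large enough in terms of $\eps$ and $\eta$,
\[
\limsup_{n\to\infty}\cE_\eps\big[\xi(\psi)-\xi(\1_{U^\eta}\bar\psi)-\xi(\1_{\cL_K}(\psi-\bar\psi))\big]\le\eps.
\]
\end{proposition}

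\begin{proof}
For $K_0\ge1$, let $E=\Omega\setminus(G_{K_0}\cup\cL_K)$. The functional in question equals
\[
\xi(\1_{G_{K_0}\setminus\cL_K}(\psi-\bar\psi))+\xi(\1_E\psi)+\xi(\1_{\Omega\setminus(E\cup U^\eta)}\bar\psi)-\xi(\1_{E\cap U^\eta}\bar\psi).
\]
We estimate $\cE_{\eps/4}$ of each term. By Lemma~\ref{lm:tube}, we can fix $K_0$ so that the first contributes at most $\eps/4$. Note that $|E|\le C(K_0h)^{1/m_0}$. By Lemma~\ref{lm:oneD} and (A3), the last two terms contribute $C_\eps\int_{\Omega\setminus U^\eta}\bar r+o(1)$, which is small for small $\eta$.

If $K$ is large enough, every $x\in E$ has $p(x)\notin\Gamma^\eta$. Let $I'_\eta$ be the set of parameters of rays having an end outside $\Gamma^\eta$. It decreases to a finite set as $\eta\to0$. By (A1), $J/(d+h)\le C/(\hat s+h)$, and on $E$ we have $d\le C\hat s\le CK_0h\tau^{-m_0}$. Lemma~\ref{lm:crude} thus bounds the contribution of the second term by
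\[
C_\eps\int_{I'_\eta}\log^2(2+K_0\tau^{-m_0})\,dt+o(1).
\]
The integral tends to zero with $\eta$.
\end{proof}

In the sequel, $\sum_{x\in G}$ denotes a sum over the points of both samples that lie in $G$.

\begin{lemma}\label{lm:dips}
Fix $\eps,\eta,K$. For all large $P$ there are random variables $Z_n$, with $\|Z_n\|_2\le\eps$ for large $n$, such that
\[
\sum_{x\in\cL_K}(|\psi-\bar\psi|(x)-Ph)_+\le\eps L(\psi)+Z_n\qquad\text{for all }\psi\in\cA.
\]
\end{lemma}

\begin{proof}
On each ribbon, cut $I_\eta$ into intervals $I$ of length comparable to $h$. Let $\Delta_I=\min_I\Delta$, and let $N_I$ count the sample points of $\cL_K$ over $I$. All moments of $N_I$ are bounded, and $\sum_I\Delta_I^2/h\le C_\eta L(\psi)$ by Lemma~\ref{lm:ray}. Since $\Delta$ is $C$-Lipschitz, for large $P$ the points over $I$ contribute at most
\[
N_I\Delta_I\1\{\Delta_I\ge Ph/2\}\le\frac{\eps'\Delta_I^2}h+\frac{hN_I^2}{\eps'}\1\{N_I\ge\eps'P/2\}.
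\]
The inequality follows by distinguishing whether or not $N_I\le\eps'\Delta_I/h$. Take $\eps'=\eps/C_\eta$ and sum over the $O(1/h)$ intervals.
\end{proof}

Let $\Xi_n$ be the norm of $\phi\mapsto h\xi(\1_{U^\eta}\phi)$ as a functional on families $(\phi_j)$ in $H^{3/4}(I_\eta)$. Point evaluations are bounded on this Hilbert space. Thus $\Xi_n$ is the norm of a normalized sum of bounded independent centered vectors, and $\E\Xi_n^4\le C_\eta$. Let $\psi_n$ be a measurable maximizer in \eqref{eq:dual}.

\begin{corollary}\label{cor:ui}
The sequences $R_n$ and $L(\psi_n)$ are uniformly integrable.
\end{corollary}

\begin{proof}
Take $\eps\le1/8$, and choose $\eta,K,P$ as in Proposition~\ref{prop:reduce} and Lemma~\ref{lm:dips}. By Lemma~\ref{lm:ray},
\[
|\xi(\1_{U^\eta}\bar\psi)|\le C_\eta\Xi_n\sqrt{L(\psi)},\qquad n\int_{\cL_K}|\psi-\bar\psi|\le C_\eta Knh\int_{I_\eta}\Delta\le C_\eta K\sqrt{L(\psi)}.
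\]
The variable $Ph\sum_{x\in\cL_K}1$ is bounded in $L^2$. Inserting these bounds into \eqref{eq:dual} gives $R_n+\frac12L(\psi_n)\le Z_n'+Z_n''$, where $Z_n'$ is bounded in $L^2$, $Z_n''\ge0$, and $\limsup\E Z_n''\le\eps$. Since $\eps$ is arbitrary, the claim follows.
\end{proof}

\subsection{An upper bound}

\begin{theorem}\label{thm:upper}
Under Condition~\ref{cond} and Assumptions (A1)--(A3),
\[
\limsup_{n\to\infty}\E R_n\le\tfrac12\E\,\cR(X_1,Y_1)+\cB.
\]
\end{theorem}

\begin{proof}
Fix $\eps$, $\eta<\eta_\eps$, and $L_0>0$. Write $\psi=\psi_n$, and work on the event $L(\psi)\le L_0$. We call an error \emph{negligible} if it is at most $Z_n+\oP(1)$, where $Z_n\ge0$ and $\limsup\E Z_n\le C\eps$, with $C$ independent of $\eps,\eta,L_0$. By Corollary~\ref{cor:ui}, $\eps L(\psi)$ is negligible.

\emph{Step 1: the choice of the layer.} By Lemma~\ref{lm:ray}, the restriction of $\bar\psi/h$ to $I_\eta$ lies in a fixed set $\mathcal F$ that is compact in the uniform norm. Extend the members of $\mathcal F$ to $[0,1]$ by constants.

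Choose $K_1$ so large that Proposition~\ref{prop:reduce} applies to all $K\ge K_1$, and that $\gamma_\phi$ is supported in $\cL_{K_1}$ for all $\phi\in\mathcal F$. Since $\cL_K\setminus\cL_{K_1}\subset G_{c_\eta K_1}$, we may also require that the bound of Lemma~\ref{lm:tube} for such sets be at most $\eps$. Given $K_i$, choose $P_i$ by Lemma~\ref{lm:dips}. Then use Lemma~\ref{lm:layer} to choose $K_{i+1}>K_i$ so that, for all $\phi\in\mathcal F$, the pairs used by $\cC_n(\phi,K_i,P_i)$ lie in $\cL_{K_{i+1}}$. The only exceptions are pairs within $O(h)$ of the ends of $\Gamma^\eta$, which we break at a cost of $\oP(1)$.

The shells $\cL_{K_{i+1}}\setminus\cL_{K_i}$ are disjoint, and $\E\,n\int_{U^\eta}|\psi-\bar\psi|\le C_\eta$ by Lemma~\ref{lm:ray}. One of the first $\lceil C_\eta/\eps\rceil$ shells therefore contributes at most $\eps$ to this mean. Arguing along subsequences, we may assume that its index $i$ does not depend on $n$. Write $K=K_i$, $P=P_i$ and $K'=K_{i+1}$. The function $\psi-\bar\psi$ has constant sign on the initial part of the shell, and also on the terminal part. Lemmas~\ref{lm:tube} and~\ref{lm:dips} now show that
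\begin{equation}\label{eq:negl}
\sum_{x\in\cL_{K'}\setminus\cL_K}|\psi-\bar\psi|(x)+\sum_{x\in\cL_K}(|\psi-\bar\psi|(x)-Ph)_+\quad\text{is negligible.}
\end{equation}

\emph{Step 2: the contribution of the layer.} Take a finite $\eps'$-net of $\mathcal F$, and let $\phi$ be a member within $\eps'$ of $\bar\psi/h$. Put $\chi=\psi-h\phi-\gamma_\phi$. We claim that $\chi\le\eps'h+o(h)$ on the initial part of $\cL_K$.

Monotonicity gives $\psi\le\bar\psi\le h\phi+\eps'h$ there. Near a ridge we need a second bound. In the coordinates at $p(x)$, write $x=l(\sin\alpha,\cos\alpha)$, and take $p'=(0,2l\cos\alpha)+o(h)$ on $\Gamma$. By \eqref{eq:wedge}, $\rho(x,p')=2d_0(x)\sin\alpha+o(h)$. Monotonicity along the ray leaving $p'$ on the other side gives
\[
\psi(x)\le\psi(p')+\rho(x,p')\le h\phi^*(x)+2d_0(x)\sin\alpha+\eps'h+o(h).
\]
The two bounds together prove the claim.

Now evaluate $\Lambda(\1_{\cL_K}\chi)$ along the partial matching that defines $\cC_n(\phi,K,P)$. A matched pair satisfies $\chi(x)-\chi(y)\le\rho_\phi(x,y)$, because $u+\psi$ is $1$-Lipschitz. Unmatched sources are controlled by the claim. At unmatched targets, and at matched sources outside $\cL_K$, we use $-\chi\le|\psi-\bar\psi|+\eps'h$. It follows that $\Lambda(\1_{\cL_K}\chi)$ exceeds $\cC_n(\phi,K,P)$ by at most the expression in \eqref{eq:negl} plus $C\eps'h\sum_{x\in\cL_{K'}}1+\oP(1)$. Choose $\eps'$ small, and apply Lemma~\ref{lm:layer} and \eqref{eq:gamma} to each member of the net. Up to a negligible error,
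\begin{equation}\label{eq:layerbound}
\Lambda(\1_{\cL_K}(\psi-\bar\psi))\le\cB-\frac12\int_{\Gamma^\eta}\frac{|f-g|}{2\sin\alpha}[\bar\psi/h]^2.
\end{equation}

\emph{Step 3: the remaining loss.} Put $\tilde L=L(\psi)+n\int_{\cL_K}(\psi-\bar\psi)(f-g)$. On a given ray the layer consists of $[0,s_0]$ and $[s_1,1]$, where possibly $s_0=0$ or $s_1=1$. Integration by parts gives $\tilde L=n\iint\tilde q\,\partial_s\psi$. Here $\tilde q=0$ on the layer, and elsewhere
\[
\tilde q=q-\varpi q(s_0,t)-(1-\varpi)q(s_1,t),\qquad\varpi(s)=1\wedge(2-3s)_+.
\]
Near $\Gamma^\eta$, the function $q$ increases with $\hat s$. Together with (A1), this gives $\tilde q\ge(q-C'h)_+$ for large $n$, where $C'=C'(\eta,K)$. Combining this with \eqref{eq:grad}, Proposition~\ref{prop:reduce} and \eqref{eq:layerbound}, we obtain, up to a negligible error,
\begin{equation}\label{eq:almost}
R_n\le\cB+\xi(\1_{U^\eta}\bar\psi)-\tfrac12\tilde\cQ_n(\psi),
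\end{equation}
where
\[
\tilde\cQ_n(\psi)=\int\Big(1-\frac{C'h}q\Big)_+\sigma\,|\nabla\psi/h|^2+\int_{\Gamma^\eta}\frac{|f-g|}{2\sin\alpha}[\bar\psi/h]^2.
\]

\emph{Step 4: compactness.} Consider any deterministic sequence $\psi\in\cA$, indexed by $n$, with $L(\psi)\le L_0$. By \eqref{eq:loss}, (A2) and Lemma~\ref{lm:ray}, a subsequence of $\psi/h$ converges in $L^1_{\rm loc}(O)$ to some $\phi$, and the gradients converge weakly in $L^2(\sigma)$. Lemma~\ref{lm:ray} also shows that $(\psi-\bar\psi)/h\to0$ in $L^1$ over every compact range of $t$. Hence $\phi\in\cH$, and $\bar\psi/h\to\phi$ in $H^{3/4}(I_\eta)$. By lower semicontinuity, $\cQ_\eta(\phi)\le\liminf\tilde\cQ_n(\psi)$.

Arguing by contradiction, we conclude that every $\psi\in\cA$ with $L(\psi)\le L_0$ admits $\phi\in\cH$ with $\|\bar\psi/h-\phi\|_{H^{3/4}(I_\eta)}=o(1)$ and $\cQ_\eta(\phi)\le\tilde\cQ_n(\psi)+o(1)$, uniformly in $\psi$. The right side of \eqref{eq:almost} is therefore at most
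\[
\cB+\tfrac12\|h\1_{U^\eta}\xi\|_{*,\eta}^2+o(1)(1+\Xi_n).
\]
Since $q(1,t)=0$, the measures $\1_{U^\eta}\xi$ and $\1_{U^\eta}\Lambda$ agree on $\cH$. Thus
\[
\E\|h\1_{U^\eta}\xi\|_{*,\eta}^2=\E\|\1_{U^\eta}(X_1)\delta_{X_1}-\1_{U^\eta}(Y_1)\delta_{Y_1}\|_{*,\eta}^2.
\]
This tends to $\E\,\cR(X_1,Y_1)$ as $\eta\to0$, by Lemma~\ref{lm:space}, (A3) and dominated convergence. Corollary~\ref{cor:ui} allows us to discard the $\oP(1)$ terms and, as $L_0\to\infty$, the event $L(\psi_n)>L_0$. Letting $n\to\infty$, $L_0\to\infty$, $\eta\to0$ and $\eps\to0$, in this order, completes the proof.
\end{proof}

\section{Lower bounds for the excess length}\label{sec:lower}

\subsection{A lower bound}

\begin{theorem}\label{thm:lower}
Under Condition~\ref{cond} and Assumptions (A1)--(A3), $\cB$ is finite and
\[
R_n\ge\cB+\tfrac12\|h\Lambda\|_*^2-\oP(1).
\]
\end{theorem}

\begin{proof}
Fix a tame $\phi$. On each ribbon define $\phi^{(2)}(s,t)=\frac\ell2\int_0^s|\nabla\phi|^2\,ds'$. This function is $C^1$ and vanishes for small $\tau$. Since $e\cdot\nabla\phi=0$ and $e\cdot\nabla\phi^{(2)}=\frac12|\nabla\phi|^2$, we have
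\begin{equation}\label{eq:eikonal}
|\nabla(u+h\phi+h^2\phi^{(2)})|\le1+Ch^3\quad\text{in }O.
\end{equation}
Integration by parts gives $\int\phi^{(2)}(f-g)=-\frac12\int\sigma|\nabla\phi|^2$.

Put $v=u_\phi+h^2\phi^{(2)}$ and $\rho'(x,y)=|x-y|-v(x)+v(y)$. Then $|\rho'-\rho|\le C_1h$, with $C_1$ independent of $\eta$. Sum over the pairs of an optimal matching, and use \eqref{eq:gamma} and the law of large numbers. This gives
\begin{equation}\label{eq:identity}
R_n=\Lambda(v-u)+\sum\rho'=h\Lambda(\phi)-\tfrac12\cQ_\eta(\phi)+\sum\rho'+\oP(1).
\end{equation}

We first bound the negative terms of the sum. Let $\Sigma$ be the set of ridge points where $\phi$ or $\phi^{(2)}$ jumps. By Condition~\ref{cond}(iii) and Lemma~\ref{lm:space}(iii), the angle $\alpha$ is bounded below on $\Sigma$, and both rays there have length at least some $\ell_0>0$. At an initial point $p\in\Sigma$ with ray directions $e_\pm$,
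\[
u(x)\le u(p)-\ell_0+|x-p-\ell_0e_\pm|\le u(p)-e_\pm\cdot(x-p)+\frac{|x-p|^2}{2\ell_0}.
\]
Average over the two signs, and note that $|e_++e_-|=2\cos\alpha$. It follows that \eqref{eq:coercive} holds on $\Sigma$ with a constant independent of $\eta$. Likewise, $\gamma_\phi$ is supported within $C_2h$ of $\Sigma$, with $C_2$ independent of $\eta$.

Suppose that $\rho'(x,y)<0$, so that $\rho(x,y)\le C_1h$. Almost surely, the segment $[x,y]$ lies in $\operatorname{int}\Omega\setminus S$. If it passes within $C_2h$ of an initial point $p\in\Sigma$, then $\rho(x,p)\le Ch$, and so $|x-p|\le Ch$. The same holds for $y$ and terminal points. Thus the segment splits into a middle piece, which stays at distance $C_2h$ or more from $\Sigma$, and at most two end pieces of length at most $Ch$. An end piece occurs only if its sample point is within $Ch$ of $\Sigma$.

The cost $\rho'$ is additive along the segment. By \eqref{eq:eikonal}, the middle piece contributes at least $-Ch^3$. By \eqref{eq:shift}, an end piece near $\Gamma^{2\eta}$ contributes at least $-o(h)$. Any other end piece contributes at least $-C_1h$. With probability tending to one, there are at most $C/h$ end pieces, of which at most $C\eta/h$ are of the last kind. Therefore
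\begin{equation}\label{eq:negative}
\sum(\rho')_-\le C\eta+\oP(1).
\end{equation}

We next consider the positive terms. The pairs with $\rho_\phi\le Kh$ whose target lies in the initial part of $\cL_K$ form an admissible partial matching for the initial part of $\cC_n(\phi,K,K)$. The same is true for the sources in the terminal part. A pair whose target is in the initial part and whose source is in the terminal part has $\rho\ge c_\eta$, by \eqref{eq:coercive}, so it can pay both penalties. Since $\rho_\phi=\rho'+O(h^2)$,
\begin{equation}\label{eq:positive}
\sum(\rho')_+\ge\cC_n(\phi,K,K)-\oP(1).
\end{equation}

Combine \eqref{eq:identity}--\eqref{eq:positive} with Lemma~\ref{lm:layer}, and let $K\to\infty$ and then $\eta\to0$. The choice $\phi=0$ and Corollary~\ref{cor:ui} show that $\cB<\infty$. For every tame $\phi$, we obtain
\[
R_n\ge\cB+h\Lambda(\phi)-\tfrac12\cQ(\phi)-\oP(1).
\]
Identify $\phi$ with an element of the dual space. Then $h\Lambda(\phi)-\frac12\cQ(\phi)=\frac12\|h\Lambda\|_*^2-\frac12\|h\Lambda-\phi\|_*^2$. The sequence $h\Lambda$ is tight, by the central limit theorem for square integrable vectors in a separable Hilbert space. Tame functions are dense, so taking the maximum over a suitable finite set of them proves the theorem.
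\end{proof}

\subsection{The asymptotic formula}

The two bounds combine to give our main result.

\begin{theorem}\label{thm:main}
Under Condition~\ref{cond} and Assumptions (A1)--(A3),
\[
M_n-\sum_{i=1}^n\big(u(X_i)-u(Y_i)\big)-\frac1{2n}\Big\|\sum_{i=1}^n(\delta_{X_i}-\delta_{Y_i})\Big\|_*^2\longrightarrow\cB\quad\text{in }L^1.
\]
Consequently,
\[
\lim_{n\to\infty}(\E M_n-nW_1)=\frac12\E\,\cR(X_1,Y_1)+\int_\Gamma\beta_\nu\Big(\frac{f\wedge g}{f\vee g},\alpha\Big)\in(0,\infty).
\]
\end{theorem}

\begin{proof}
The vectors $h\Lambda$ converge in law to a Gaussian vector with the same covariance. Hence $\|h\Lambda\|_*^2$ is uniformly integrable. By Theorem~\ref{thm:lower}, the negative part of $R_n-\cB-\frac12\|h\Lambda\|_*^2$ tends to zero in $L^1$. By Theorem~\ref{thm:upper} and \eqref{eq:trace}, the upper limit of its mean is at most zero. This proves convergence in $L^1$. The limit of the means is positive because $\cR(x,y)>0$ for points on different rays.
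\end{proof}

\subsection{Examples: squares, translates and ridges}

Let $\Omega=[0,1]^2$, $f=f_1(x_1)$ and $g=g_1(x_1)$, where $f_1,g_1$ are smooth and positive. Suppose that $\int_0^s(f_1-g_1)\ge c\hat s$. Then $u=-x_1$, the identity map is the only ribbon, and all our assumptions hold. Here $\cQ(\phi)=W_1\int_0^1\phi'^2$, so $\cR(x,y)=|x_2-y_2|/W_1$. With $\lambda_0=g_1(0)/f_1(0)$ and $\lambda_1=f_1(1)/g_1(1)$,
\[
\E M_n=nW_1+\frac1{6W_1}+\beta_1(\lambda_0,\pi/2)+\beta_1(\lambda_1,\pi/2)+o(1).
\]

The assumptions persist for all pairs of densities that are close to this pair in $C^3$. To see this, consider the $C^2$ function
\[
\Phi(t,b)=\frac1{t(1-t)}\int_0^1\int_0^{t+t(1-t)bx_1}(f-g)\,dx_2\,dx_1.
\]
For the unperturbed pair it equals $-bW_1$. The implicit function theorem gives a function $b(t)$, small in $C^2$, with $\Phi(t,b(t))=0$. The segments from $(0,t)$ to $(1,t+t(1-t)b(t))$ then satisfy $q(1,t)=0$, $J\ge c$ and $q\ge c\hat s$. A planar unit vector field with straight integral curves is curl free, so $e=-\nabla u$ for some $u$. This $u$ is optimal by \eqref{eq:loss}.

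Next, let $f$ be uniform on the unit disc, and let $g$ be its translate by $(a,0)$, for any $a>0$. Let $\Omega$ be the convex hull of the two discs, and take $A_0=(-\sin\pi t,-\cos\pi t)$ and $A_1=(a+\sin\pi t,-\cos\pi t)$. Then $J\asymp\tau$, $\sigma\asymp\hat s\wedge\tau$, $d\ge c\hat s\tau$ and $r\asymp1$. The assumptions hold with $\kappa=2$ and $\omega=C/\tau$. Moreover, $\cB=0$, because $f\wedge g=0$ on $\Gamma\setminus S$. If $F$ is the semicircle distribution function on $[-1,1]$, we obtain
\[
\E M_n-na\longrightarrow\frac1a\int_{-1}^1\frac{F(1-F)}{F'}=\frac1a\Big(\frac{\pi^2}{12}-\frac5{16}\Big).
\]
For a unit square translated by $a$ parallel to a side, the limit is $1/(6a)$.

Finally, take $f=\frac12f_1(|x_1|)$ and $g=\frac12g_1(|x_1|)$ on $[-1,1]\times[0,1]$. There are two ribbons, joined by the ridge $x_1=0$. Diagonalizing $\cQ$ on even and odd functions of $x_1$ shows that the excess length tends to
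\[
\frac1{6W_1}+\sum_{i=0}^\infty\frac1{W_1\pi^2i^2+f_1(0)-g_1(0)}+\beta_2(\lambda_0,\pi/2)+2\beta_1(\lambda_1,\pi/2).
\]

\section{Further implications}\label{sec:further}

\subsection{The law of the second-order term}

Theorem~\ref{thm:main} and the central limit theorem in Hilbert space immediately give the following.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main},
\[
M_n-\sum_{i=1}^n\big(u(X_i)-u(Y_i)\big)\ \xrightarrow{\ d\ }\ \cB+\frac12\sum_{i\ge1}\theta_iZ_i^2,
\]
where the $Z_i$ are independent standard normal variables, and the $\theta_i$ are the eigenvalues of the covariance operator of $\delta_{X_1}-\delta_{Y_1}$ for the norm $\|\cdot\|_*$.
\end{corollary}

\subsection{Degenerate transport densities}\label{sec:degenerate}

If $\sigma$ vanishes faster than linearly, the layer becomes thicker and dominates the resistance term.

\begin{theorem}\label{thm:degenerate}
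Suppose that Condition~\ref{cond} holds, that $f\ge c$, and that $\sigma\asymp d^k$ for some $k>1$. Then, for large $n$,
\[
\E M_n-nW_1\asymp n^{\frac{k-1}{2k}}(\log n)^{\frac{k+1}{2k}}.
\]
\end{theorem}

\begin{proof}
Put $b=\vartheta(\log n/n)^{1/(2k)}$, where $\vartheta>0$ is a constant. We must show that $\E R_n\asymp b\sqrt{n\log n}$.

For the upper bound, apply \eqref{eq:flux} with $E=\Omega$ and $\eps=1$. This inequality does not use (A1)--(A3). Split the kernel at $|x-y|=1/n$. The near part of $V$ has bounded first moment, and the far part has second moment at most $Cn\log n$. Since $|\{d\le a\}|\le Ca$ and $k>1$,
\[
\E R_n\le C+C\int_\Omega\min\{\sqrt{n\log n},\ \sigma^{-1}\log n\}\le C_\vartheta b\sqrt{n\log n}.
\]

For the lower bound, fix an initial point $p\in\Gamma\setminus S$. In a small neighborhood of $p$ we have $e\cdot\nabla d\ge c_0>0$. Let $\zeta$ be a Lipschitz cutoff supported there, with $0\le\zeta\le1$ and $\zeta=1$ near $p$. Put $\psi_0=-\frac{c_0}8(b\zeta-d)_+$. For large $n$, we have $|\nabla(u+\psi_0)|\le1-c_1$ on $\{\psi_0<0\}$, for some $c_1>0$. This set contains at least $c/b$ disjoint squares $Q$ of side comparable to $b$.

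If each $\psi_Q$ is $c_1$-Lipschitz and supported in $Q$, then $\psi=\psi_0+\sum_Q\psi_Q$ belongs to $\cA$ up to a constant. Moreover, $L(\psi)\le2n\int_{\{d\le b\}}\sigma\le Cnb^{k+1}$. Since $\E\xi(\psi_0)=0$,
\[
\E R_n\ge\sum_Q\E\sup_{\psi_Q}\xi(\psi_Q)-Cnb^{k+1}.
\]

Let $Q'$ be the square concentric with $Q$ and of half its side. Every $1$-Lipschitz function of mean zero on $Q'$ extends to a $C$-Lipschitz function supported in $Q$. Write $f=c\1_{Q'}+(f-c\1_{Q'})$, and mark the sources drawn from the first component. Their number $N$ is binomial, with mean comparable to $nb^2$. Given the marked points, the conditional mean of $\xi(\psi_Q)$, for such an extension, is the sum of $\psi_Q$ over these points, up to an error $Cb|N-\E N|$.

By \cite{AKT}, the expected $W_1$ distance between the uniform law on the unit square and its $N$-point empirical measure is at least $c\sqrt{\log N/N}$. Duality and Jensen's inequality thus give
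\[
\E\sup_{\psi_Q}\xi(\psi_Q)\ge cb\,\E\sqrt{N\log N}-Cb\sqrt{\E N}\ge cb^2\sqrt{n\log n}
\]
for large $n$, with $c$ independent of $\vartheta$. Hence $\E R_n\ge(c-C\vartheta^k)\,b\sqrt{n\log n}$, and it remains to take $\vartheta$ small.
\end{proof}

For example, on the unit square let $f=1$ and $g=1-\partial_{x_1}[x_1^2(1-x_1)^2]$. Then $\sigma=x_1^2(1-x_1)^2$, and the excess length has order $n^{1/4}(\log n)^{3/4}$. Thus smooth positive densities and a smooth potential do not by themselves ensure a bounded, or even logarithmic, excess.

\section*{Appendix: Proof of Lemma~\ref{lm:space}}

(i) By the Cauchy--Schwarz inequality, $r(t)\int_0^1\sigma\ell^2J^{-1}ds\ge1/9$. Hence
\[
|\phi_j(t)-\phi_j(1/2)|^2\le9\bar r(t)\int\sigma|\nabla\phi|^2.
\]
The weight $|f-g|/(2\sin\alpha)$ is bounded below on $\Gamma^{\eta_0}$. Applying \eqref{eq:chain} with $c_j=\phi_j(1/2)$ now gives the pointwise bound. A Cauchy sequence therefore converges locally uniformly in $t$, and also in $W^{1,1}_{\rm loc}(O)$, which proves completeness. The spaces are separable because they embed isometrically in $L^2$ spaces.

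(ii) The maximizers $\phi_\eta$ for $\cR_\eta(x,y)$ satisfy $\cQ_\eta(\phi_\eta)=\cR_\eta(x,y)\le\cR_{\eta_0}(x,y)$. Let $\phi$ be a weak limit point in $(\cH,\cQ_{\eta_0})$ as $\eta\to0$. Point evaluations are continuous, and each $\cQ_{\eta'}$ is weakly lower semicontinuous. Thus $2\phi(x)-2\phi(y)-\cQ_{\eta'}(\phi)\ge\lim_\eta\cR_\eta(x,y)$ for every $\eta'$. Letting $\eta'\to0$ gives $\cR\ge\lim\cR_\eta$. The reverse inequality is clear.

(iii) On a ridge with ray directions $e_\pm$, we have $|e_+-e_-|=2\sin\alpha\ge cJ\ge c\tau^\kappa$ for either ribbon. So $\tau\to0$ on both sides at a cusp. A tame function has bounded gradient, and hence a representative that is continuous on $O$. The two limiting rays at a cusp share a point of $O$, so its two constant values agree. In particular, tame functions have $\cQ<\infty$.

Now let $\cQ(\phi)<\infty$; we ignore additive constants. By truncation, we may assume that $\phi$ is bounded. Consider an extreme ray of a ribbon, say $t=0$. If it meets $O$, then it has positive length, and $\nabla\phi\in L^1_{\rm loc}(O)$ gives $\int_0^{1/2}|\phi_j'|<\infty$. In this case $\phi_j(0+)$ exists. If it does not meet $O$, replace $\phi_j$ on $(0,\eps)$ by $\phi_j(\eps)$. The new function is still in $\cH$. It converges to $\phi$ for $\cQ$ as $\eps\to0$, because Condition~\ref{cond}(iii) bounds $\alpha$ from below on the affected parts of the ridges.

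We may thus assume that all the limits $\phi_j(0+)$ and $\phi_j(1-)$ exist. Let $\zeta_\eps:\mathbb R\to\mathbb R$ have derivative $0$ within $\eps$ of these finitely many values, and derivative $1$ elsewhere. Then $\zeta_\eps\circ\phi$ belongs to $\cH$ and is constant near each extreme ray. Since $\nabla\phi$ vanishes almost everywhere on each level set, dominated convergence gives $\cQ(\zeta_\eps\circ\phi-\phi)\to0$. Mollifying each component on a compact subinterval of $(0,1)$ completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{AKT} M. Ajtai, J. Koml\'os, G. Tusn\'ady, On optimal matchings, Combinatorica 4 (1984).
\bibitem{AST} L. Ambrosio, F. Stra, D. Trevisan, A PDE approach to a 2-dimensional matching problem, Probab. Theory Related Fields 173 (2019).
\bibitem{AGGT} V. Armegioiu, M. Goldman, F. Grotto, D. Trevisan, Exact asymptotics for the 2D Euclidean random matching problem, arXiv:2609.08717 (2026).
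\bibitem{BB} F. Barthe, C. Bordenave, Combinatorial optimization over two random point sets, S\'eminaire de Probabilit\'es XLV (2013).
\bibitem{BL} S. Bobkov, M. Ledoux, One-dimensional empirical measures, order statistics, and Kantorovich transport distances, Mem. Amer. Math. Soc. 261 (2019).
\bibitem{CFM} L. Caffarelli, M. Feldman, R. McCann, Constructing optimal maps for Monge's transport problem as a limit of strictly convex costs, J. Amer. Math. Soc. 15 (2002).
\bibitem{CLPS} S. Caracciolo, C. Lucibello, G. Parisi, G. Sicuro, Scaling hypothesis for the Euclidean bipartite matching problem, Phys. Rev. E 90 (2014).
\bibitem{dBGU} E. del Barrio, E. Gin\'e, F. Utzet, Asymptotics for $L_2$ functionals of the empirical quantile process, with applications to tests of fit based on weighted Wasserstein distances, Bernoulli 11 (2005).
\bibitem{survey} E. del Barrio, A. Gonz\'alez-Sanz, J.-M. Loubes, D. Rodr\'iguez-V\'itores, Distributional limit theory for optimal transport, arXiv:2505.19104 (2025).
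\bibitem{EG} L. C. Evans, W. Gangbo, Differential equations methods for the Monge--Kantorovich mass transfer problem, Mem. Amer. Math. Soc. 137 (1999).
\bibitem{FG} N. Fournier, A. Guillin, On the rate of convergence in Wasserstein distance of the empirical measure, Probab. Theory Related Fields 162 (2015).
\bibitem{HJW} D. Huang, T. Jiang, H. Wang, Wasserstein convergence rates for empirical measures of point processes, arXiv:2604.23928 (2026).
\bibitem{HSM} S. Hundrieser, T. Staudt, A. Munk, Empirical optimal transport between different measures adapts to lower complexity, Ann. Inst. Henri Poincar\'e Probab. Stat. 60 (2024).
\bibitem{KMT} J. Kitagawa, Q. M\'erigot, B. Thibert, Convergence of a Newton algorithm for semi-discrete optimal transport, J. Eur. Math. Soc. 21 (2019).
\bibitem{Lei} J. Lei, Convergence and concentration of empirical measures under Wasserstein distance in unbounded functional spaces, Bernoulli 26 (2020).
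\bibitem{MNW} T. Manole, J. Niles-Weed, Sharp convergence rates for empirical optimal transport with smooth costs, Ann. Appl. Probab. 34 (2024).
\bibitem{MSM} R. M\"uller, D. Schuhmacher, J. Mateu, Metrics and barycenters for point pattern data, Stat. Comput. 30 (2020).
\bibitem{TPF} K. Treleaven, M. Pavone, E. Frazzoli, Asymptotically optimal algorithms for one-to-one pickup and delivery problems with applications to transportation systems, IEEE Trans. Automat. Control 58 (2013).
\bibitem{Xu} Y. Xu, Random matching between distinct distributions in two dimensions, arXiv:2610.40509 (2026).
\end{thebibliography}

\end{document}
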